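\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Br}{\operatorname{Branch}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\vskip3mm{\bf #1}\quad}
\begin{document}

\title[Moduli of branchvarieties]{Connected components of the moduli of branchvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev and Knutson attached to every reduced scheme finite over a projective space a labeled rooted forest, which is constant in flat families. They asked whether the moduli stack of such schemes with a given forest is connected, as the Hilbert scheme is. We show that, in characteristic zero, the answer is positive in dimension at most one and negative in every dimension at least two. The number of connected components is unbounded even for schemes of fixed degree that are equidimensional and connected in codimension one, and even for the forests of smooth surfaces. The components are constructed from ranks of matrices over the field with two elements.
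\end{abstract}

\maketitle

\section*{Introduction}

A {\it branchvariety} of $\PP^n$ is a reduced scheme $X$ together with a finite morphism $f:X\to\PP^n$. V. Alexeev and A. Knutson \cite{ak} proved that branchvarieties with fixed numerical invariants have a complete moduli space. It compactifies the space of subvarieties of $\PP^n$, as the Hilbert scheme does, but a limit acquires a ramified map to $\PP^n$ instead of nilpotents.

By a theorem of R. Hartshorne \cite{har}, the Hilbert polynomial is the only deformation invariant of a subscheme of $\PP^n$. Branchvarieties have more invariants, because the number of connected components is constant in a proper flat family of reduced schemes. In characteristic zero, let $X=X_0\supset X_1\supset\cdots$ be the preimages of a general flag of linear subspaces of codimensions $0,1,\dots$. The {\it forest} of $X$ has as vertices the connected components of the $X_i$. Each component of $X_{i+1}$ is joined to the component of $X_i$ containing it, and each vertex $Y$ carries the label $\chi(\OO_Y)$. The forest determines the Hilbert polynomial, and the branchvarieties with a given forest $F$ form an open and closed substack $\Br_F$ of the moduli stack (\cite{ak}, \S7). Alexeev and Knutson asked whether the analogue of Hartshorne's theorem holds (\cite{ak}, Question 7.11 of the arXiv version):

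\vskip2mm
\centerline{\it Is $\Br_F$ connected whenever it is not empty?}
\vskip2mm

The closest results known to us are those of S. Bozlee \cite{bo1}, \cite{bo2}, who proved, using the moduli of subalgebras of S. Ishii \cite{ish}, that the stack of all connected reduced curves of given genus is connected. Those curves are not equipped with a map to $\PP^n$. We know of no earlier answer to the question in higher dimension.

We answer the question in every dimension. {\it The stack $\Br_F$ is connected for forests of dimension at most one. For all $n\geq d\geq2$, there are forests $F$ of dimension $d$ and of one fixed degree for which $\Br_F$ has arbitrarily many connected components.} These forests are of the simplest kind, the {\it palm trees} of \cite{ak}. They belong to schemes that are equidimensional and connected in codimension one, and they carry no information beyond the Hilbert polynomial. For $d=2$, one can take $F$ to be the forest of a smooth connected surface.

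Section 1 attaches a complete family of branchvarieties to a finite set of subadditive functions on a finite abelian group. The multiplication rule is the one used for abelian covers by R. Pardini \cite{par} and F. Tonini \cite{ton}. The image of such a family in the moduli stack is closed.

Section 2 gives a condition on the functions under which the image is also open. A direct sum of line bundles on $\PP^d$ has no deformations when $d\geq2$, so only the multiplication can move. This leads to the deformations of nonpositive weight of a graded curve singularity. Restrictions on such deformations were first exploited by H. Pinkham \cite{pin}, and our degree by degree computation is of the kind used by R.-O. Buchweitz \cite{buc} for monomial curves and by K. Altmann \cite{alt} for toric singularities.

Section 3 contains the main construction. We verify the condition for three functions of a pair of matrices over ${\mathbb F}_2$: the ranks of the two matrices, and the rank of the matrix obtained by stacking them. In Section 4 we count the resulting components and deduce the negative answer (Theorem 4.1 and Corollary 4.3). Section 5 treats curves, by a short argument with chains of subalgebras in the spirit of \cite{ish} and \cite{bo1}. A standard openness criterion is proved in Appendix A.

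\head{Notation.}
The ground field $k$ is algebraically closed, of characteristic zero, and $k[\varepsilon]$ is the ring of dual numbers.

(i) We fix $n\geq d\geq1$. The coordinates of $\PP^n$ are $x_0,\dots,x_n$. We put $S=k[x_0,\dots,x_d]$ and $t=x_0$. The symbol $x^\alpha$ denotes a monomial in $x_1,\dots,x_d$, of degree $|\alpha|$.

(ii) A family of branchvarieties over a base $T$ is a finite morphism ${\mathcal X}\to\PP^n\times T$ such that ${\mathcal X}\to T$ is flat with reduced geometric fibers. The Hilbert polynomial of $X$ is $h(j)=\chi(X,f^*\OO(j))$. By \cite{ak}, Theorem 0.4 and \S7, $\Br_F$ is an algebraic stack of finite type with finite stabilizers, and its coarse moduli space is a proper algebraic space. In characteristic zero it is therefore a Deligne--Mumford stack.

(iii) $G$ is a finite abelian group, written additively, and $m=|G|$. For a ring $A$, the group algebra $A[G]$ has the basis $[a]$, $a\in G$.

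\section{Covers attached to subadditive functions}

{\bf 1.1. Definition.}\quad
A {\it weight system} on $G$ consists of positive integers $e_1,\dots,e_r$ and of functions $w_1,\dots,w_r:G\to{\mathbb Z}_{\geq0}$ such that
\[
w_i(0)=0,\qquad w_i(a+b)\leq w_i(a)+w_i(b),
\]
and such that the {\it total weight} $w:=\sum e_iw_i$ satisfies $w(a)\geq2$ for all $a\neq0$. The {\it defect} of a pair $(a,b)$ is
\[
\delta(a,b):=w(a)+w(b)-w(a+b)\geq0 .
\]
A pair of defect $0$ is called {\it tight}.

\head{1.2. Definition.}
Given a weight system, let $Z$ be the variety of tuples $z=(L,D_1,\dots,D_r)$, where $L\subseteq\PP^n$ is a linear subspace of dimension $d$ and $D_i$ is an effective divisor of degree $e_i$ on $L$. It is a fiber product of projective bundles over a Grassmannian, so it is smooth, projective and connected. For $z\in Z$ put
\[
\cA_z:=\bigoplus_{a\in G}\OO_L\Big(-\sum_iw_i(a)D_i\Big)\cdot[a]\ \subseteq\ \OO_L[G].
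\]
By subadditivity, $\cA_z$ is a subalgebra. It is reduced because $\OO_L[G]\simeq\OO_L^{\,m}$. Hence $X_z:=\Spec\cA_z$ is a branchvariety of $\PP^n$, finite and flat of degree $m$ over $L$. The same formula, applied to the universal divisors, defines a family over $Z$ with fibers $X_z$. This family is equivariant for $\text{PGL}_{n+1}$.

If $L=\Proj S$ and $D_i$ has the equation $p_i\in S_{e_i}$, then $X_z$ is the Proj of the graded subalgebra of $S[G]$ with $S$-basis
\[
p_1^{w_1(a)}\cdots p_r^{w_r(a)}\,[a],\qquad a\in G. \tag{1}
\]

\head{1.3. Lemma.}
{\it Let $f:X\to L\simeq\PP^d$ be a branchvariety such that $f_*\OO_X\simeq\bigoplus_{a\in G}\OO_L(-w(a))$, where $w$ is any integer valued function with $w(0)=0$ and $w(a)>0$ for $a\neq0$. Then the forest of $X$ is a palm tree. It depends only on $d$, $m$ and the power sums
\[
\sigma_i:=\sum_{a\in G}w(a)^i,\qquad 1\leq i\leq d.
\]
The sectional genus $1-\chi(\OO_{X_{d-1}})$ equals $\sigma_1-m+1$.}

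\begin{proof}
The direct image of $\OO_{X_i}$ is $\bigoplus_a\OO_{\PP^{d-i}}(-w(a))$. So $X_i$ is connected for $i<d$, while $X_d$ consists of $m$ reduced points. The forest is thus a path with $d$ vertices, with $m$ leaves attached to its end. The label $\chi(\OO_{X_i})$ is the sum over $a$ of the value at $w(a)$ of a fixed polynomial of degree $d-i$. For $i=d-1$ it is $\sum_a(1-w(a))$.
\end{proof}

\section{First order deformations}

In this section $d\geq2$, and a weight system on $G$ is fixed.

\head{2.1. Definition.}
Let $l\geq0$ be an integer and let $\theta\in G$. Put
\[
\eta(a):=w(a+\theta)+l-w(a).
\]

(i) An element $a$ is {\it active}, with respect to $(l,\theta)$, if $\eta(a)>0$. A pair $(a,b)$ is {\it effective} if $\eta(a+b)>\delta(a,b)$, that is, if
\[
w(a+b+\theta)+l>w(a)+w(b).
\]

(ii) A function $c:G\to k$ is {\it $(l,\theta)$-additive} if $c(0)=0$ and $c(a+b)=c(a)+c(b)$ for every effective pair $(a,b)$.

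(iii) The weight system is {\it rigid} if it has the following two properties:

\vskip1mm
(R1) {\it for $\theta\neq0$ and $l\geq0$, every $(l,\theta)$-additive function vanishes at all active elements;}

(R2) {\it for $l\geq1$, every $(l,0)$-additive function is a linear combination of those $w_i$ for which $e_i\geq l$.}
\vskip1mm

Notice that no element is active with respect to $(0,0)$.

\vskip3mm
Let $z_0\in Z$ be the point given by $L=\{x_{d+1}=\dots=x_n=0\}$ and $p_i=t^{e_i}$. Then $X_{z_0}=\Proj R$, where $R\subseteq S[G]$ has the $k$-basis
\[
t^jx^\alpha[a],\qquad j\geq w(a). \tag{2}
\]

\head{2.2. Lemma.}
{\it Every first order deformation of the branchvariety $X_{z_0}$ is of the form $\Proj R'\to L'\subseteq\PP^n_{k[\varepsilon]}$, where:

{\rm (a)} $L'$ is a first order deformation of the linear subspace $L$, identified with $\PP^d_{k[\varepsilon]}$ by means of $x_0,\dots,x_d$;

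{\rm (b)} $R'$ is a graded subalgebra of $S[t^{-1}][\varepsilon][G]$ with $S[\varepsilon]$-basis
\[
y_a=t^{w(a)}\big(1+\varepsilon c(a)\big)[a],\qquad
c(a)=\sum_{\alpha,\theta}c_{\alpha,\theta}(a)\,\frac{x^\alpha}{t^{|\alpha|}}\,[\theta],
\]
where the sum is finite and each $c_{\alpha,\theta}:G\to k$ is $(|\alpha|,\theta)$-additive.}

\begin{proof}
Let $X'\to\PP^n_{k[\varepsilon]}$ be the deformation. The sections $x_0,\dots,x_d$ have no common zero on $X'$, so they define a finite morphism $X'\to\PP^d_{k[\varepsilon]}$. The direct image $\cA'$ of $\OO_{X'}$ is flat over $k[\varepsilon]$ and reduces to $\cA=\bigoplus_a\OO_{\PP^d}(-w(a))$.

Since $d\geq2$, we have $\text{H}^1(\cA(j))=0$ for all $j$. Hence $R':=\bigoplus_j\text{H}^0(\cA'(j))$ is flat over $k[\varepsilon]$ and $R'/\varepsilon R'=R$. Choose homogeneous lifts $y_a\in R'$ of the elements $t^{w(a)}[a]$, with $y_0=1$. They form a basis of $R'$ over $S[\varepsilon]$. For $j>d$, the coordinate $x_j$ gives an element of $\varepsilon R_1$, and $R_1=S_1$ because $w(a)\geq2$ for $a\neq0$. So $X'$ maps into a subspace $L'$ with equations $x_j=\varepsilon\ell_j$, where $\ell_j\in S_1$. This proves (a).

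Let $B=k[x_1/t,\dots,x_d/t][G]$ be the part of degree $0$ of $R[t^{-1}]$. The elements $u_a:=y_a/t^{w(a)}$ of $R'[t^{-1}]$ are units lifting the $[a]$. Thus
\[
u_au_b=\big(1+\varepsilon\psi(a,b)\big)u_{a+b}\quad\text{with }\psi(a,b)\in B,
\]
and associativity gives
\[
\psi(a,b)+\psi(a+b,b')=\psi(b,b')+\psi(a,b+b').
\]
Put $c(a):=\frac1m\sum_{b'}\psi(a,b')$. Then $c(0)=0$, and averaging the last identity over $b'$ gives $\psi(a,b)=c(a)+c(b)-c(a+b)$. So the elements $(1-\varepsilon c(a))u_a$ multiply according to the law of $G$. They identify $R'[t^{-1}]$ with $S[t^{-1}][\varepsilon][G]$, and $y_a$ takes the form stated in (b).

It remains to check additivity. The element
\[
y_ay_b-t^{\delta(a,b)}y_{a+b}=\varepsilon\,t^{w(a)+w(b)}\big(c(a)+c(b)-c(a+b)\big)[a+b]
\]
belongs to $R'$ and maps to $0$ in $R$, so it belongs to $\varepsilon R$. In it, the coefficient of $\varepsilon\,t^{w(a)+w(b)-|\alpha|}x^\alpha[a+b+\theta]$ is
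\[
c_{\alpha,\theta}(a)+c_{\alpha,\theta}(b)-c_{\alpha,\theta}(a+b).
\]
By (2), this coefficient vanishes when $w(a)+w(b)-|\alpha|<w(a+b+\theta)$, that is, when $(a,b)$ is effective.
\end{proof}

\head{2.3. Theorem.}
{\it Let $d\geq2$, assume that the weight system is rigid, and let $F$ be the common forest of the $X_z$. Then the image of $Z\to\Br_F$ is a connected component of $\Br_F$. This component is smooth and irreducible.}

\begin{proof}
The Borel subgroup of $\text{PGL}_{n+1}$ fixing a complete flag through $L\cap\{t=0\}\subset L$ has $z_0$ as its only fixed point in $Z$. By Lemma A.1, it suffices to show that every first order deformation of $X_{z_0}$ comes from a tangent vector to $Z$.

Write the deformation as in Lemma 2.2. Consider a pair $(\alpha,\theta)$ with $\theta\neq0$ or $\alpha=0$, and an element $a$ with $c_{\alpha,\theta}(a)\neq0$. Then $a$ is not active with respect to $(|\alpha|,\theta)$. This follows from (R1) if $\theta\neq0$, and is automatic if $(|\alpha|,\theta)=(0,0)$. By (2), the term
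\[
\varepsilon\,c_{\alpha,\theta}(a)\,t^{w(a)-|\alpha|}x^\alpha[a+\theta]
\]
of $y_a$ lies in $\varepsilon R\subseteq R'$. Subtracting all these terms from the $y_a$ gives another basis of $R'$. We may therefore assume that $c_{\alpha,\theta}=0$ unless $\theta=0$ and $|\alpha|\geq1$.

By (R2), $c_{\alpha,0}=\sum_i\lambda_{i,\alpha}w_i$, where $\lambda_{i,\alpha}=0$ if $|\alpha|>e_i$. Hence
\[
q_i:=\sum_{|\alpha|\geq1}\lambda_{i,\alpha}\,t^{e_i-|\alpha|}x^\alpha
\]
is a form of degree $e_i$, and
\[
y_a=t^{w(a)}\Big(1+\varepsilon\sum_iw_i(a)\frac{q_i}{t^{e_i}}\Big)[a]
=\prod_i\big(t^{e_i}+\varepsilon q_i\big)^{w_i(a)}\,[a].
\]
Comparing with (1), we see that the deformation comes from the $k[\varepsilon]$-point of $Z$ given by $L'$ and the forms $t^{e_i}+\varepsilon q_i$.
\end{proof}

\section{Rigid weight systems from ranks of matrices}

{\bf 3.1. Definition.}\quad
Let $V_1$, $V_2$, $W$ be vector spaces of dimension $9$ over ${\mathbb F}_2$, and let
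\[
H:=(V_1\oplus V_2)\otimes W .
\]
This is a group of order $2^{162}$, whose elements we regard as matrices.

(i) For $M\in H$, let $\rho_0(M)$ be the rank of $M$. For $i=1,2$, let $\rho_i(M)$ be the rank of the component of $M$ in $V_i\otimes W$. These three functions are subadditive. Their sum $\rho$ satisfies $2\rho_0\leq\rho\leq27$.

(ii) A nonzero vector $u=u_1+u_2\in V_1\oplus V_2$ has {\it type} $1$ if $u_2=0$, type $2$ if $u_1=0$, and type $3$ otherwise. An {\it atom} is a matrix $u\otimes v$ of rank one, and its type is that of $u$. On atoms of types $1,2,3$, the triple $(\rho_0,\rho_1,\rho_2)$ takes the linearly independent values
\[
(1,1,0),\qquad(1,0,1),\qquad(1,1,1). \tag{3}
\]

(iii) A {\it box} is a triple of subspaces $U_1\subseteq V_1$, $U_2\subseteq V_2$, $T\subseteq W$. A matrix {\it lies in} the box if it belongs to $(U_1\oplus U_2)\otimes T$. A matrix of rank $\kappa$ lies in a box whose three subspaces have dimension at most $\kappa$. Two boxes are {\it independent} if their corresponding subspaces intersect in $0$.

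\head{3.2. Lemma.}
(a) {\it If $M$ and $M'$ lie in independent boxes, then $\rho_i(M+M')=\rho_i(M)+\rho_i(M')$ for $i=0,1,2$.}

(b) {\it Every $M\in H$ is a sum of atoms $g_\nu$ such that $\rho_i(M)=\sum_\nu\rho_i(g_\nu)$ for $i=0,1,2$.}

\begin{proof}
(a) In suitable bases, $M+M'$ and its two components are block diagonal.

(b) Let $C\subseteq V_1\oplus V_2$ be the column space of $M$. Choose bases of $C\cap V_1$ and $C\cap V_2$, and extend their union to a basis $(u^\nu)$ of $C$. The added vectors have type $3$. Write $M=\sum u^\nu\otimes v^\nu$. There are $\rho_0(M)$ terms, all nonzero. The rank $\rho_1(M)=\dim C-\dim(C\cap V_2)$ is the number of terms of type $1$ or $3$, and likewise $\rho_2(M)$ is the number of terms of type $2$ or $3$. Now use (3).
\end{proof}

\head{3.3. Theorem.}
{\it Let $e_1,\dots,e_s$ be positive integers with $\max e_j<2\min e_j$, and let $G=H^s$. For $1\leq j\leq s$ and $0\leq i\leq2$, consider the function $w_{j,i}(a):=\rho_i(a_j)$ of $a=(a_1,\dots,a_s)\in G$, and attach to it the integer $e_j$. These data form a rigid weight system, with total weight $w(a)=\sum_je_j\rho(a_j)$.}

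\begin{proof}
For $a\neq0$ we have
\[
w(a)\geq2\min e_j>\max e_j. \tag{4}
\]
In particular, the data form a weight system. Let $H_j\subseteq G$ be the $j$th factor. An atom of $G$ will mean an atom of one of the $H_j$. Fix $(l,\theta)\neq(0,0)$ and an $(l,\theta)$-additive function $c$.

\vskip2mm
{\it Step 1. If $(a,b)$ is tight and $a+b$ is active, then $a$ and $b$ are active and $c(a+b)=c(a)+c(b)$.}

The pair is effective by definition. Moreover, $w(a+b+\theta)\leq w(a+\theta)+w(b)$, so $\eta(a)\geq\eta(a+b)>0$. The same holds for $b$.

By Lemma 3.2(b), every $a\in G$ is a sum of atoms $g_\nu$ on which all the $w_{j,i}$ add up. By Step 1 and induction on the number of atoms:
\[
\text{if $a$ is active, then all the $g_\nu$ are active and } c(a)=\sum_\nu c(g_\nu). \tag{5}
\]

\vskip2mm
{\it Step 2. The choice of a box.}

Fix $j$ for Steps 2--4. We choose a box $(U_1,U_2,T)$ with subspaces of dimension at most $6$, according to the rank of the component $\theta_j$ of $\theta$.

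{\it Case A:} $\rho_0(\theta_j)\leq6$. We take a box in which $\theta_j$ lies.

{\it Case B:} $\rho_0(\theta_j)\geq7$. We take the zero box. Here $w(\theta)\geq14e_j$, while atoms of $H_j$ have weight at most $3e_j$. For any two atoms $g,g'$ of $H_j$, it follows that
\[
w(g+\theta)\geq11e_j>w(g),\qquad w(g+g'+\theta)\geq8e_j>w(g)+w(g').
\]
So in Case B all atoms of $H_j$ are active and all pairs of atoms of $H_j$ are effective.

\vskip2mm
{\it Step 3. The function $c$ is constant on the active atoms of $H_j$ of a given type.}

Let $u\otimes v\in H_j$ be an active atom. Call $u'$ {\it new for} $u$ if it has the same type as $u$ and $u'_i\notin U_i+\langle u_i\rangle$ whenever $u_i\neq0$. Call $v'$ {\it new for} $v$ if $v'\notin T+\langle v\rangle$. New vectors exist, since $6+1<9$. The map $u'\mapsto u+u'$ permutes the vectors that are new for $u$, and $v'\mapsto v+v'$ permutes those that are new for $v$.

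Let $u'$ and $v'$ be new, and put $M=u\otimes v+u'\otimes v'$. This decomposition is tight, by Lemma 3.2(a). The element $M$ is active. In Case B this follows from Step 2. In Case A, the matrices $\theta_j+u\otimes v$ and $u'\otimes v'$ lie in independent boxes, so $\eta(M)=\eta(u\otimes v)>0$.

Over ${\mathbb F}_2$ we also have
\[
M=(u+u')\otimes v+u'\otimes(v+v')=u\otimes(v+v')+(u+u')\otimes v'.
\]
All these atoms have the same type, so both decompositions are tight. By Step 1, all these atoms are active. Writing $c(u,v)$ for $c(u\otimes v)$, we also get
\begin{gather}
c(u,v)+c(u',v')=c(u+u',v)+c(u',v+v'),\tag{6}\\
c(u,v)+c(u',v')=c(u,v+v')+c(u+u',v').\tag{7}
\end{gather}
Add (6) to the equation obtained from it by replacing $v'$ with $v+v'$. The result is $2c(u,v)=2c(u+u',v)$. Add (7) to the equation obtained from it by replacing $u'$ with $u+u'$. The result is $2c(u,v)=2c(u,v+v')$. Recall that $c$ takes its values in $k$, where $2\neq0$. Consequently, replacing either factor of an active atom by any vector that is new for it gives an active atom with the same value of $c$.

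Now let $u\otimes v$ and $\tilde u\otimes\tilde v$ be active atoms of $H_j$ of the same type. Since $6+2<9$, there is a vector $u'$ new for both $u$ and $\tilde u$, and a vector $v'$ new for both $v$ and $\tilde v$. Replacing the factors one after the other, we obtain $c(u,v)=c(u',v')=c(\tilde u,\tilde v)$.

\vskip2mm
{\it Step 4. If $w(\theta)+l>e_j$, then $c$ vanishes on the active atoms of $H_j$.}

Choose $u_1\in V_1\setminus U_1$ and $u_2\in V_2\setminus U_2$, and put $u_3=u_1+u_2$. Choose $v,v'\in W$ linearly independent modulo $T$. In Case A, every matrix $M\in H_j$ lying in the box $(\langle u_1\rangle,\langle u_2\rangle,\langle v,v'\rangle)$ satisfies
\[
\eta(M)=w(\theta)+l>e_j,
\]
by Lemma 3.2(a). So, in both cases, the atoms lying in this box are active, and a pair of them is effective if its defect is at most $e_j$.

Let $\gamma_1,\gamma_2,\gamma_3$ be the values of $c$ on the active atoms of $H_j$ of types $1,2,3$. The matrix $M=u_1\otimes v+u_2\otimes v'$ has ranks $(2,1,1)$. This decomposition is tight, so $c(M)=\gamma_1+\gamma_2$. By (3), each of the three decompositions
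\begin{gather*}
u_3\otimes v=u_1\otimes v+u_2\otimes v,\\
M=u_1\otimes(v+v')+u_3\otimes v',\qquad M=u_3\otimes v+u_2\otimes(v+v')
\end{gather*}
has defect exactly $e_j$. They give, respectively,
\[
\gamma_3=\gamma_1+\gamma_2,\qquad\gamma_3=\gamma_2,\qquad\gamma_3=\gamma_1 .
\]
Hence $\gamma_1=\gamma_2=\gamma_3=0$.

\vskip2mm
{\it Step 5. Conclusion.}

If $\theta\neq0$, then Step 4 applies to every $j$, by (4). Together with (5), this proves (R1).

If $\theta=0$ and $l\geq1$, then every element is active. By Step 3 and the independence of the vectors (3), there are unique scalars $\lambda_{j,i}$ such that $c$ agrees with $\sum\lambda_{j,i}w_{j,i}$ on all atoms. By (5), the two functions agree everywhere. By Step 4, $\lambda_{j,i}=0$ whenever $l>e_j$. This proves (R2).
\end{proof}

\section{Forests with many components}

{\bf 4.1. Theorem.}\quad
{\it Let $n\geq d\geq2$ and $\nu\geq1$. There is an integer $m$ with the following property. For infinitely many $g$, there is a palm tree $F$ of dimension $d$, degree $m$ and sectional genus $g$ such that $\Br_F$ has at least $g^\nu$ connected components.}

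\begin{proof}
Put $s=\nu+1+d(d+1)/2$, $G=H^s$ and $m=2^{162s}$. Let $E$ be a large integer, and consider the $E^s$ integer vectors $e=(e_1,\dots,e_s)$ with $E\leq e_j<2E$. By Theorems 3.3 and 2.3, each of them gives a palm tree $F(e)$ and a connected component $C(e)$ of $\Br_{F(e)}$.

We first bound the number of forests. The total weight satisfies $w\leq54sE$, so $0\leq\sigma_i\leq m(54sE)^i$. By Lemma 1.3, there are $O(E^{d(d+1)/2})$ different forests $F(e)$.

Next we bound the number of vectors that give the same component. Every $X$ in $C(e)$ satisfies
\[
\sum_{j}h^0(X,f^*\OO(j))\,\zeta^j=\frac{\sum_{a\in G}\zeta^{w(a)}}{(1-\zeta)^{d+1}} .
\]
So $C(e)$ determines the set of values of $w$. This set has at most $28^s$ elements, and it contains $2e_1,\dots,2e_s$. Hence at most $28^{s^2}$ vectors $e$ give the same component.

It follows that one of the forests $F(e)$ has at least $c_0E^{\nu+1}$ components, where $c_0>0$ does not depend on $E$. Its sectional genus $g=\sigma_1-m+1$ satisfies $2E-m<g\leq54smE$. So $g$ tends to infinity with $E$, and $c_0E^{\nu+1}\geq g^\nu$ for large $E$.
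\end{proof}

\head{4.2. Example.}
Here are two explicit branchvarieties with the same forest that lie in different components. Take $d\geq2$, $s=1$ and $e_1=1$, so that $G=H$ and $w=\rho$. The first is $X_{z_0}$. For the second, let $1_a$, $a\in G$, be the primitive idempotents of the product ring $\prod_{a\in G}S$, and put
\[
Y=\Proj\Big(S\cdot1\ \oplus\ \bigoplus_{a\neq0}S\cdot t^{\rho(a)}1_a\Big).
\]
By Lemma 1.3, $Y$ and $X_{z_0}$ have the same forest. By Theorem 2.3, we only have to check that $Y$ is none of the $X_z$.

The fibers of $Y\to\PP^d$ are nonreduced exactly over $t=0$, and there the nilradical has square zero. The fibers of $X_z$ are nonreduced exactly over the union of the divisors $D_i$, since the square of the basis element (1) is $\prod p_i^{2w_i(a)}$. So $Y\simeq X_z$ would force $z=z_0$. But if $(a,b)$ is a tight pair of atoms, then $t^{w(a)}[a]$ and $t^{w(b)}[b]$ are nilpotent in the fibers of $X_{z_0}$ over $t=0$, and their product is not zero there.

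\head{4.3. Corollary.}
{\it For every $n\geq2$ and every $N$, there is a smooth connected projective surface, finite over $\PP^n$, whose forest $F$ has the following property: $\Br_F$ has at least $N$ connected components that contain no irreducible surface.}

\begin{proof}
The proof of Theorem 4.1, for $d=2$, gives $N$ vectors $e$ with the same $\sigma_1,\sigma_2$ and with different sets of values of $w$. These properties, and the hypothesis of Theorem 3.3, are preserved if we multiply all $N$ vectors by one positive integer. Every $X_z$ has $m$ irreducible components. So it suffices to find, after such a multiplication, a smooth surface with the same forest.

The group $G$ is a vector space over ${\mathbb F}_2$. For each of the $m-1$ nonzero linear forms $\phi:G\to{\mathbb F}_2$, choose a positive integer $n_\phi$ and a general plane curve of degree $2n_\phi$. By \cite{par}, Theorem 2.1 and Proposition 3.1, there is a smooth abelian cover $f:X\to\PP^2$ branched along these curves, with
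\[
f_*\OO_X=\bigoplus_{a\in G}\OO(-w'(a)),\qquad w'(a)=\sum_{\phi(a)=1}n_\phi .
\]
It is connected because $w'(a)>0$ for $a\neq0$. For the uniform probability on $G$, distinct forms $\phi$ are pairwise independent. So $w'$ has mean $\frac12\sum n_\phi$ and variance $\frac14\sum n_\phi^2$. Let $\mu$ and $\beta$ be the mean and the variance of $w$. By Lemma 1.3, we need
\[
\sum n_\phi=2\mu,\qquad\sum n_\phi^2=4\beta. \tag{8}
\]
Since we may rescale $e$, a solution in positive rational numbers is enough.

We claim that $\mu^2/(m-1)<\beta<\mu^2$. The first inequality is the Cauchy--Schwarz inequality for the values of $w$ on $G\setminus\{0\}$. For the second, average $w(a)\leq w(b)+w(a-b)$ over $b$ to get $0\leq w(a)\leq2\mu$. Both inequalities are strict because $w$ takes the values $2e_1$ and $3e_1$.

Thus (8) defines a sphere of positive radius in a rational affine space of dimension $m-2$. It meets the open segment joining $\frac{2\mu}{m-1}(1,\dots,1)$ to $(2\mu,0,\dots,0)$, so it has a real point with positive coordinates. It has a rational point, because a positive definite rational quadratic form in at least four variables represents every positive rational number. By stereographic projection its rational points are dense, which gives the required solution.
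\end{proof}

\head{4.4. Remark.}
The components that we have constructed consist of reducible Cohen--Macaulay schemes. We do not know whether two smooth connected branchvarieties of dimension at least two with the same Hilbert polynomial can lie in different components.

\section{The case of curves}

{\bf 5.1. Lemma.}\quad
{\it Let $m\geq1$ and $\delta\geq0$. Let $A$ be the local subalgebra of $(k[t]/t^{\delta+1})^m$ formed by the tuples whose constant terms are all equal. Assume that $m\geq2$ or $\delta=0$. Then the projective variety of $k[t]$-subalgebras of $A$ of codimension $\delta$ is connected.}

\begin{proof}
We may assume that $\delta>0$ and $m\geq2$. If $(A',{\mathfrak m}')$ is a finite dimensional local $k$-algebra, then a subspace of ${\mathfrak m}'$ that surjects onto ${\mathfrak m}'/{\mathfrak m}'^2$ generates $A'$ as an algebra. Hence, for a $k[t]$-subalgebra $A'$ of $A$, the $k[t]$-subalgebras of $A'$ of codimension one correspond to the hyperplanes of ${\mathfrak m}'/({\mathfrak m}'^2+kt)$, and every proper $k[t]$-subalgebra of $A'$ is contained in one of them.

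Let $Y_i$ be the projective variety of chains $A=A_0\supset A_1\supset\dots\supset A_i$ of $k[t]$-subalgebras, each of codimension one in the previous one. For $i<\delta$ we have $\dim A_i=1+m\delta-i>\delta+1$, so $A_i$ is not generated by $t$. The fibers of $Y_{i+1}\to Y_i$ are therefore nonempty projective spaces. By induction, $Y_\delta$ is connected. By the first paragraph, it surjects onto the variety in the statement.
\end{proof}

\head{5.2. Theorem.}
{\it If $F$ is the forest of a branchvariety of $\PP^n$ of dimension at most one, then $\Br_F$ is connected.}

\begin{proof}
Disjoint union maps the product of the stacks attached to the trees of $F$ onto $\Br_F$. So we may assume that $F$ is a tree. The case of a point is clear. It remains to connect all connected curves $X$ of given degree $m$ and given $\chi(\OO_X)=1-\delta$.

After moving $X$ by the connected group $\text{PGL}_{n+1}$, we may assume that $x_0,x_1$ have no common zero on $X$. The morphisms $(x_0:x_1:\lambda x_2:\dots:\lambda x_n)$, $\lambda\in k$, then connect $X$ to a branchvariety of the line $\PP^1=\Proj k[x_0,x_1]$. The morphism $X\to\PP^1$ is flat and generically \'etale. After an automorphism of the line, we may assume that it is \'etale over $x_1=0$.

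The ring $R=\bigoplus_j\text{H}^0(X,f^*\OO(j))$ is free of rank $m$ over $k[x_0,x_1]$. Its base change along $x_1\mapsto\lambda x_1$ is a flat family over the $\lambda$-line. For $\lambda\neq0$ the fiber is a translate of $X$, and for $\lambda=0$ it is $\Proj\,(R/x_1R)[x_1]$. Restriction to the $m$ points over $x_1=0$ embeds $R/x_1R$ in $k[x_0]^m$. The image is $k\cdot1$ in degree $0$ and is everything in large degree. So the special fiber is reduced, and has the form $\Spec\cA$, where
\[
\cA\subseteq\cA_0:=\OO_{\PP^1}\cdot1+\OO_{\PP^1}(-P)^m\subseteq\OO_{\PP^1}^{\,m},\qquad P=\{x_0=0\},
\]
is a subalgebra equal to $\cA_0$ away from $P$.

Since $\chi(\cA_0)=1$, the quotient $\cA_0/\cA$ has length $\delta$. In particular, $\delta=0$ if $m=1$. Moreover, $\cA$ contains $\OO_{\PP^1}(-(\delta+1)P)^m$. Hence these subalgebras $\cA$ correspond to the points of the variety of Lemma 5.1. Its tautological subbundle defines a flat family of subalgebras of $\cA_0$, that is, a family of branchvarieties. Every $X$ has now been connected to a member of this one connected family.
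\end{proof}

\section*{Appendix A : An openness criterion}

\head{A.1. Lemma.}
{\it Let $Z$ be a smooth connected projective variety with an action of $\text{\rm PGL}_{n+1}$, and let $\varphi:Z\to\Br_F$ be given by an equivariant family $(X_z)_{z\in Z}$. Fix a Borel subgroup. Assume that, at each of its fixed points $z\in Z$, every first order deformation of $X_z$ is induced by a tangent vector to $Z$ at $z$. Then $\varphi$ is smooth, and its image is a smooth irreducible connected component of $\Br_F$.}

\begin{proof}
Let $U\to\Br_F$ be an \'etale chart. The tangent space of $U$ at a closed point is the space of first order deformations of the corresponding branchvariety. The fiber product $Z'=Z\times_{\Br_F}U$ is \'etale over $Z$, hence smooth. A morphism from a smooth $k$-scheme to a $k$-scheme of finite type is smooth at every closed point where its tangent map is surjective (\cite{ega}, (17.11.1)). Applying this to $Z'\to U$, we see that $\varphi$ is smooth at the fixed points of the Borel subgroup.

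The locus where $\varphi$ is not smooth is closed and invariant. If it were not empty, it would contain a fixed point, by Borel's fixed point theorem. So $\varphi$ is smooth, and its image is open, smooth and irreducible. The image is also closed, because $Z$ is proper and the coarse moduli space of $\Br_F$ is separated.
\end{proof}

\end{document}
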